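\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

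\title{Zeta functions on non-compact quotients of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} On a compact quotient of a Bruhat--Tits building, the zeta function of closed straight strips or tubes is rational because its inverse is the determinant of a finite matrix. We prove that rationality persists on non-compact quotients. The result holds in every rank, for every straight element of the affine Weyl group, and for every arithmetic lattice in a split semisimple group over a local field of positive characteristic; the count is regularized when it diverges. For Chevalley groups over $\Fq[t]$ we also give a closed formula for the number of closed tubes attached to a generic translation.

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field and let $\Ga$ be a torsion-free cocompact lattice in $\mathrm{SL}_2(F)$. Ihara \cite{Iha} attached to $\Ga$ a zeta function, which counts closed geodesics in the quotient of the Bruhat--Tits tree, and he proved that it is rational. Hashimoto \cite{Ha} explained this by a formula of the shape
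\begin{equation}\label{hashimoto}
Z_w(\Ga,u):=\exp\Big(\sum_{k\ge1}\frac{N_k}{k}u^k\Big)=\det(1-A_wu)^{-1}.
\end{equation}
Here $w$ is a shortest translation in the affine Weyl group, $A_w$ is the matrix of the Iwahori--Hecke operator $e_w$ on the edges of the quotient, and $N_k$ counts closed geodesics of length $2k$ with a marked edge.

Kang and McCallum \cite{KM} carried Eq.\,(\ref{hashimoto}) to groups of rank two. There $w$ is a \emph{straight} element, meaning that $\ell(w^k)=k\ell(w)$ for all $k\geq1$, and $N_k$ counts closed pointed straight strips. Kang and Yu \cite{KY1} did the same for straight tubes in higher rank. See \cite{KL} and \cite{KY2} for zeta functions of cells of other dimensions. In all of these works the quotient is compact, so $A_w$ is a finite matrix.

In positive characteristic, compactness is a severe restriction. It excludes $\mathrm{SL}_n(\Fq[t])$, and a simple group of rank at least two which is not of type $A$ has no cocompact lattice at all \cite[Ch.\,IX]{Mar}. One would therefore like to know whether $Z_w$ is still rational when $A_w$ is infinite.

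For trees this is known; see Scheja \cite{Sch}, Nagoshi \cite{Nag} and Deitmar--Kang \cite{DK}. For instance $\mathrm{SL}_2(\Fq[t])$ gives $(1-qu)/(1-q^2u)$, and the numerator shows that no finite matrix can satisfy Eq.\,(\ref{hashimoto}). A generating series of the counts, analogous to the logarithmic derivative, is shown to be rational in \cite{DKM} for compact and for certain non-compact quotients. In higher rank, as far as we know, rationality of the zeta functions themselves has been proved for only one non-cocompact lattice. Hong and Kwon \cite{HK1,HK2} computed the edge and chamber zeta functions of $\mathrm{PGL}_3(\Fq[t])$ from its explicit fundamental domain. In \cite{HK2} they propose to treat other groups and other arithmetic lattices, and they expect the zeros and poles to be governed by Hecke eigenvalues.

We settle the general case. Let $\bG$ be a semisimple group over a global function field $K$ which splits over the completion $F=K_\infty$, and let $\Ga\subset\bG(F)$ be an arithmetic lattice. By the arithmeticity theorem \cite{Mar,Ven}, every non-cocompact lattice in a simply connected split simple group of rank at least two over a non-archimedean local field arises in this way. We count closed tubes with the usual weights $1/|\mathrm{Aut}|$. In some directions there are infinitely many of a given length, so we also consider the number $N_k(T)$ of those whose marked chamber has height at most $T$ in the cusps. Precise definitions are in Section 2.

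\begin{thmA}
Let $w$ be a straight element of positive length. There is a finite set $\cE\subset\C^\times$, consisting of eigenvalues of $e_w$ on Iwahori-fixed automorphic forms for $\Ga$, with the following properties.
\begin{enumerate}
\item If all $N_k$ are finite, then there are integers $n_\alpha$ such that
$$Z_w(\Ga,u)=\prod_{\alpha\in\cE}(1-\alpha u)^{-n_\alpha}.$$
All $N_k$ are finite when $w$ is generic in the sense of \S\ref{sec-heights}.
\item In general there are quasi-polynomials $n_\alpha:\Z\to\Z$ such that, for each $k\ge1$,
$$N_k(T)=\sum_{\alpha\in\cE}n_\alpha(T)\alpha^k\qquad\text{for all large }T.$$
Hence, if $N_k^{\rm reg}$ is the value at $T=0$ of the quasi-polynomial which eventually agrees with $N_k(T)$, then $\exp(\sum_k N_k^{\rm reg}u^k/k)=\prod_\alpha(1-\alpha u)^{-n_\alpha(0)}$ is rational.
\end{enumerate}
\end{thmA}

The regularization in (2) is the one familiar from the trace formula \cite{Art}; in the divergent case it depends on how heights are normalized. The theorem also holds for facets of lower dimension (Theorem \ref{facets}). For the standard lattices we can compute the answer. Let $\Lambda$ be the cocharacter lattice, $\Phi^+\subset\Lambda$ the set of positive \emph{coroots}, and $\rho$ the half-sum of the positive roots.

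\begin{thmB}
Let $\bG$ be split semisimple over $\Fq$ and let $\Ga=\bG(\Fq[t])$. Let $\lambda\in\Lambda$ be dominant and not contained in any hyperplane spanned by coroots. For the translation $w=t_\lambda$,
$$N_1=q^{\pair{\rho}{\lambda}}\sum_D\,[\Lambda:\Z D]\prod_{\beta\in D}(q^{c_\beta}-1).$$
Here $D\subset\Phi^+$ runs through the bases of $\Lambda\otimes\R$ such that $\lambda=\sum_{\beta\in D}c_\beta\beta$ with positive integers $c_\beta$. One obtains $N_k$ by replacing $\lambda$ with $k\lambda$.
\end{thmB}

In rank one, a geodesic which enters a cusp turns around once and comes back, so the cusp contributes a geometric series. In higher rank it can turn many times while staying deep in a cusp. Our strategy is to remove the turns by a change of basis, given by wave operators. In the new basis $A_w$ compresses to a finite matrix, as in the scattering theory of Lax and Phillips \cite{LP}; see \cite{APW} for resonances on graphs with cusps. The wave operators are infinite series, and they become finite after multiplication by the $m$-th power of a Weyl denominator, for $m$ large. This changes the traces. We show that the traces are polynomials in $m$, that their values at $m=0$ are the true counts, and that the eigenvalues stay in a fixed finite set. Extrapolating to $m=0$ gives Theorem A.

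For $\mathrm{GL}_n$, sums of exponentials also come out of the explicit trace formulas of L.~Lafforgue \cite{Laf} and H.~Yu \cite{Yu}, and spanning trees appear in the latter. We use neither the trace formula nor the spectral decomposition.

Section 2 defines the counts and recalls reduction theory. The wave operators are constructed in Section 3. Theorem A is proved in Section 4 and Theorem B in Section 5.

\section{Straight tubes and heights}

\subsection{Hecke algebras}
Let $q$ be the order of the residue field of $F=K_\infty$, and let $\cO\subset K$ be the ring of elements integral away from $\infty$. Let $\bG$ be a connected semisimple $K$-group which splits over $F$. Put $G=\bG(F)$ and let $\Ga\subset G$ be commensurable with $\bG(\cO)$. By Zariski density, conjugation by an element of $\Ga$ is defined over $K$. We assume that the $K$-rank $r$ of $\bG$ is positive, since otherwise $\Ga$ is cocompact.

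Fix a minimal $K$-parabolic subgroup and a maximal $K$-split torus $\bS$ in it. Inside this parabolic subgroup fix a Borel $F$-subgroup with a split maximal torus containing $\bS$. These determine $\Lambda$, the set $\Phi\supset\Phi^+$ of coroots, the Weyl group $W_0$, and the extended affine Weyl group $W=\Lambda\rtimes W_0$ acting on the apartment $\scrA=\Lambda\otimes\R$. Let $\scrC$ be the fundamental chamber in the dominant cone and let $I$ be its Iwahori subgroup. Elements of $G/I$ are called pointed chambers. The distance from $gI$ to $g'I$ is $\ell(z)$, where $g^{-1}g'\in IzI$.

Let $H$ be the complex Iwahori--Hecke algebra, with basis $\{e_z\}_{z\in W}$. We recall Bernstein's description of it \cite{Lus,HKP}. The elements $\theta_\mu=q^{-\pair{\rho}{\mu}}e_{t_{-\mu}}$, for dominant $\mu$, extend multiplicatively to all $\mu\in\Lambda$ and span a subalgebra $R\cong\C[\Lambda]$. The $e_\sigma$ with $\sigma\in W_0$ form a basis of $H$ as a left or right $R$-module. The center is $\cZ=R^{W_0}$, and $H$ is finite over $\cZ$. If $\mu'\in W_0\mu$, then $e_{t_\mu}$ and $e_{t_{\mu'}}$ are conjugate by a unit of $H$.

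For a simple reflection $s\in W_0$ with coroot $\beta$, put $\tau_s=(1-\theta_\beta)e_s+(q-1)\theta_\beta$. For $\sigma\in W_0$, let $\tau_\sigma$ be the product of the $\tau_s$ along a fixed reduced word. Then
\begin{equation}\label{tau}
\tau_\sigma\theta_\mu=\theta_{\sigma\mu}\tau_\sigma,\qquad
\tau_\sigma\in d_\sigma e_\sigma+\sum_{\sigma'<\sigma}Re_{\sigma'},\qquad\text{where }
d_\sigma=\prod_{\beta>0,\ \sigma^{-1}\beta<0}(1-\theta_\beta).
\end{equation}

\subsection{Closed pointed straight tubes}
Let $X=\Ga\backslash G/I$ and let $M$ be the vector space with basis $\{\delta_x\}_{x\in X}$. It is a right $H$-module, with
$$\delta_{\Ga gI}\,e_z=\sum_{g'I\subset gIzI}\delta_{\Ga g'I}.$$
Its dual is the space of all functions on $X$. By an automorphic form we mean a nonzero function on $X$ which is an eigenfunction of $\cZ$.

Fix a straight element $w\in W$ of positive length and put $A\xi=\xi e_w$. For an operator $Y$, write $Y(x,y)$ for the coefficient of $\delta_y$ in $Y\delta_x$. Since $e_w^k=e_{w^k}$, we have
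$$N_k:=\sum_{x\in X}A^k(x,x)=\sum_{\Ga gI\in X}\frac{\#\{\gamma\in\Ga: g^{-1}\gamma g\in Iw^kI\}}{|\Ga\cap gIg^{-1}|}.$$
This is the count of closed pointed strips or tubes in \cite{KM,KY1}, with the weights used in \cite{DK,HK2}.

Some power $w^n$ is a translation $t_{n\nu}$, and the linear part of $w$ fixes $\nu$. Call an affine root $\psi$ \emph{crossed} if it is negative on $\scrC$ and positive on $w\scrC$. Since $w$ is straight, a crossed root is positive on $w^n\scrC=\scrC+n\nu$, so it increases strictly in the direction $\nu$. The map $t_{-\nu}w$ has finite order, hence a rational fixed point $o$. After moving $o$ in the direction $\nu$, we have
\begin{equation}\label{base}
wo=o+\nu,\qquad \psi(wo)>0\quad\text{for every crossed }\psi.
\end{equation}

\subsection{Heights and velocities}\label{sec-heights}
Let $\eta_1,\dots,\eta_r$ be the simple $K$-roots. For $S\subset\{1,\dots,r\}$, let $P_S$ be the standard $K$-parabolic subgroup whose Levi factor has simple $K$-roots $\eta_j$, $j\notin S$. Its $K$-conjugates are said to be of \emph{type} $S$. Let $\Phi_S\subset\Phi$ and $W_S\subset W_0$ be the coroots and the Weyl group of this Levi factor over $F$. We abbreviate $\{i\}$ to $i$. For $P$ of type $S$ and $i\in S$, let $P^i\supset P$ be the parabolic subgroup of type $i$, and let $U_P$ be the group of $F$-points of the unipotent radical of $P$.

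Choose cocharacters $\mu_i$ of $\bS$ with $\pair{\eta_j}{\mu_i}$ positive for $j=i$ and zero otherwise. Let $\chi_i$ be a positive integer multiple of the sum of the roots in $U_{P_i}$. We choose the multiples so that $\pair{\chi_i}{\mu_1+\dots+\mu_r}$ is independent of $i$, and so that $\chi_i$ is integral on $W_0o$ and $W_0\nu$. For $\beta\in\Phi^+$ we have $\pair{\chi_i}{\beta}\ge0$, with equality exactly when $\beta\in\Phi_i$. On $\bS$ the $\chi_i$ are positive multiples of the fundamental weights, so
\begin{equation}\label{cartan}
\eta_i=\sum_jc_{ij}\chi_j,\qquad c_{ij}\le0\ \ (j\ne i),\qquad\sum_jc_{ij}>0.
\end{equation}
We call $w$ \emph{generic} if $\pair{\chi_i}{\sigma\nu}\neq0$ for all $i$ and all $\sigma\in W_0$. For $\mathrm{SL}_n$ this means that no proper non-empty set of coordinates of $\nu$ has sum zero.

A $K$-parabolic subgroup $P$ of type $i$ has a Busemann function $b_P$ on the building, defined up to an additive constant. For $P=P_i$ it equals $\chi_i$ on $\scrA$ and satisfies $b_P(pz)=b_P(z)+\log_q|\chi_i(p)|$ for $p\in P(F)$. With this sign, $b_P$ is concave on each apartment and affine on each chamber. The units of $\cO$ have absolute value one, so $\Ga\cap P(F)$ preserves $b_P$. We may therefore choose the constants $\Ga$-equivariantly, with $b_P$ integral on the $G$-orbit of the origin.

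For $x=gI$, let $l_{P,x}$ be the affine function on $\scrA$ which agrees with $b_P\circ g$ on $\scrC$. Its linear part lies in $W_0\chi_i$. Define the \emph{height} and the \emph{velocity} of $x$ with respect to $P$ to be the integers
$$h_P(x)=l_{P,x}(o),\qquad v_P(x)=l_{P,x}(o+\nu)-l_{P,x}(o).$$
Finally put
$$h_i=\max_{P\text{ of type }i}h_P,\qquad h=\max_ih_i,\qquad X_T=\{x\in X:h(x)\le T\},\qquad N_k(T)=\sum_{x\in X_T}A^k(x,x).$$

\subsection{Reduction theory}
We use the following results of Harder \cite{Har}; see also \cite{Spr}. There are finitely many $\Ga$-classes of $K$-parabolic subgroups $P$, and $\Ga\cap U_P$ is cocompact in $U_P$. Moreover $G=\Ga\,\Xi\,\bS^+\,C$, where $\Xi\subset\bG(K)$ is finite, $C\subset G$ is compact, and $\bS^+=\{a\in\bS(F):|\eta_i(a)|\ge1\text{ for all }i\}$.

\begin{lemma}\label{reduction}
The functions $h_i$ are well defined on $X$, they vary by a bounded amount over a bounded distance, and each $X_T$ is finite. For every $L$ there is a $T(L)$ with the following property. Let $x\in G/I$ satisfy $h(x)\ge T(L)$, and let $\Sigma$ be a non-empty set of indices $i$ with $h_i(x)\ge h(x)-L$. Then there is a $K$-parabolic subgroup $P$ of type $\Sigma$ such that, for all $y$ within distance $L$ of $x$,
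\begin{enumerate}
\item for $i\in\Sigma$, the maximum defining $h_i(y)$ is attained at $P^i$ and nowhere else;
\item $U_P\,y=(\Ga\cap U_P)\,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x$ is at bounded distance from $\xi aI$, with $\xi\in\Xi$ and $a\in\bS^+$. Consider the subrepresentation of $\bigwedge^d\mathrm{Lie}\,\bG$ generated by the line $\bigwedge^d\mathrm{Lie}\,U_{P_i}$, where $d=\dim U_{P_i}$. Each of its other $\bS$-weights is obtained from the weight of this line by subtracting $\eta_i$ and possibly further simple $K$-roots. Each $Q$ of type $i$ has its own line. As there are finitely many classes of $Q$, these lines have generators $z_Q$ in a fixed $\cO$-lattice such that
$$h_Q(gI)=-\epsilon\log_q\|g^{-1}z_Q\|+O(1)$$
for a constant $\epsilon>0$. The nonzero weight components of $\xi^{-1}z_Q$ lie in a fixed lattice, so their norms are bounded below. It follows that $h_Q(x)=\log_q|\chi_i(a)|+O(1)$ for $Q=\xi P_i\xi^{-1}$, and that
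$$h_Q(x)\le\log_q|\chi_i(a)|-\epsilon\log_q|\eta_i(a)|+O(1)$$
for all other $Q$. So $h_i(x)=\log_q|\chi_i(a)|+O(1)$. The $h_Q$ vary by a uniformly bounded amount over a bounded distance, and the first assertions follow.

For $i\in\Sigma$, Eq.\,(\ref{cartan}) gives $\log_q|\eta_i(a)|\ge(\sum_jc_{ij})h(x)-O(L+1)$, which is as large as we please. Hence (1) holds with $P=\xi P_\Sigma\xi^{-1}$. Write $U_P=(\Ga\cap U_P)\,C'$ with $C'$ compact. Every root in $U_{P_\Sigma}$ involves some $\eta_i$ with $i\in\Sigma$. So $(\xi a)^{-1}C'(\xi a)$ is as close to the identity as we please, and $C'$ fixes $y$. This proves (2).
\end{proof}

\section{Wave operators}

\subsection{The modules of the cusps}\label{sec-cusp}
Let $P$ be a $K$-parabolic subgroup of type $\Sigma\neq\emptyset$. Let $V_P$ be the right $H$-module with basis $\{\delta_x\}$ indexed by $U_P\backslash G/I$, defined in the same way as $M$. On this basis we write $h_i=h_{P^i}$ and $v_i=v_{P^i}$ for $i\in\Sigma$. We say that an operator \emph{preserves}, \emph{lowers} or \emph{raises} such a function according to its effect on the basis vectors which occur in the image of a basis vector. An operator has \emph{finite range} if it moves basis vectors by a bounded distance.

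Let $W^\Sigma$ be the set of shortest representatives of $W_\Sigma\backslash W_0$, and let $H_\Sigma=\sum_{\sigma\in W_\Sigma}Re_\sigma$. This subalgebra has center $R^{W_\Sigma}$, and $H=\bigoplus_{\sigma\in W^\Sigma}H_\Sigma e_\sigma$. Let $V_P^0$ be spanned by the $\delta_{gI}$ with $g^{-1}Pg=P_\Sigma$. The Iwasawa decomposition and the Iwahori factorization give the following standard facts.
\begin{itemize}
\item For such $g$ and $\sigma\in W^\Sigma$ we have $\delta_{gI}e_\sigma=q^{\ell(\sigma)}\delta_{g\sigma I}$, and the $\delta_{g\sigma I}$ exhaust the basis. On $V_P^0e_\sigma$ the velocity $v_i$ equals $\pair{\chi_i}{\sigma\nu}$.
\item $V_P^0$ is stable under $e_\sigma$ for $\sigma\in W_\Sigma$. For dominant $\mu$, the element $\theta_\mu$ acts on $V_P^0$ as a nonzero multiple of the invertible Iwahori--Hecke operator of the Levi factor attached to $t_{-\mu}$.
\end{itemize}
Thus $V_P=V_P^0\otimes_{H_\Sigma}H$, and for every $\mu\in\Lambda$ the element $\theta_\mu$ preserves $V_P^0$ and changes $h_i$ there by exactly $-\pair{\chi_i}{\mu}$.

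In particular each $z\in R^{W_\Sigma}$ defines an $H$-linear operator $[z]$ on $V_P$, by $[z](\xi e_\sigma)=\xi ze_\sigma$ for $\xi\in V_P^0$. It has finite range and preserves all velocities. For $z\in\cZ$ it is the usual action. If $Q\supset P$ has type $S$ and $z\in R^{W_S}$, then $[z]$ commutes with the projection $V_Q\to V_P$, because the image of $V_Q^0$ lies in $V_P^0H_S$.

\subsection{Concavity}
The next lemma is a form of the familiar fact that galleries fold in only one direction under a retraction from infinity.

\begin{lemma}\label{concave}
Let $i\in\Sigma$ and suppose that $A(x,y)\ne0$ in $V_P$. Then either
$$v_i(y)=v_i(x),\quad h_i(y)=h_i(x)+v_i(x),\qquad\text{or}\qquad v_i(y)<v_i(x),\quad h_i(y)<h_i(x)+v_i(x).$$
The operator $A^{-1}$ does not raise $v_i$.
\end{lemma}

\begin{proof}
Write $x=gI$ and $y=gwI$. The function $b_{P^i}\circ g$ is concave on $\scrA$. It equals $l_{P^i,x}$ on $\scrC$ and $l_{P^i,y}\circ w^{-1}$ on $w\scrC$. Following a minimal gallery between these chambers, we find
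\begin{equation}\label{fold}
l_{P^i,y}\circ w^{-1}=l_{P^i,x}-\sum_{\psi\text{ crossed}}c_\psi\psi,\qquad c_\psi\ge0.
\end{equation}
Evaluate this at $wo$ and $wo+\nu$ and use Eq.\,(\ref{base}). The first case occurs if all $c_\psi$ vanish, and the second case otherwise.

Let $\lambda$ be the dominant element of $W_0(-n\nu)$. Then
\begin{equation}\label{conj}
e_w^n=q^{\pair{\rho}{\lambda}}\,b^{-1}\theta_\lambda b\qquad\text{for some }b\in H^\times.
\end{equation}
Now $\theta_\lambda$ is a root of $\prod_{\sigma\in W_0}(Y-\theta_{\sigma\lambda})\in\cZ[Y]$, whose constant term is $\pm1$. So $A^{-1}$ is a polynomial in $A$ over $\cZ$, and $\cZ$ preserves velocities.
\end{proof}

For $S\subset\Sigma$, let $A_S$ be the part of $A$ which preserves $v_i$ for all $i\in S$. It changes $h_i$ by exactly $v_i$ for $i\in S$. Since $A$ and $A^{-1}$ are both triangular with respect to the velocities, $A_S$ is invertible, and its inverse is the corresponding part of $A^{-1}$.

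\subsection{Construction of the operators}
Let $\cU$ be the set of formal series $1+Y_1+Y_2+\cdots$, where $Y_a$ is an operator on $V_P$ which raises none of the $h_i,v_i$ $(i\in\Sigma)$ and lowers $\sum_{i\in\Sigma}h_i$ by exactly $a$. This is a group. It acts on the completion of $V_P$ in which $\sum h_i$ may tend to $-\infty$.

By Lemma \ref{concave}, $A_S^kA_\Sigma^{-k}\in\cU$ for $k\ge0$ and any $S\subset\Sigma$. Indeed, $A_\Sigma^{-k}$ changes $h_i$ by $-kv_i$, and $A_S^k$ restores at most this amount, with equality only if it preserves $v_i$. Taking quotients, and noting that $A_\emptyset=A$, we get $A^kA_S^{-k}\in\cU$. Lemma \ref{concave} also shows that
$$A^{k+1}A_S^{-k-1}-A^kA_S^{-k}=A^k(A-A_S)A_S^{-k-1}$$
lowers $\sum_{i\in S}h_i$ by more than $k$ and strictly lowers $\sum_{i\in S}v_i$. So the \emph{wave operator}
$$\Omega_S=\lim_{k\to\infty}A^kA_S^{-k}\in\cU$$
exists, and it satisfies $A\Omega_S=\Omega_SA_S$. Put
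$$\Delta_S=\prod_{\beta\in\Phi^+\setminus\Phi_S}(1-\theta_\beta)\in R^{W_S},\qquad B_S=[\Delta_S]\in\cU,\qquad\Psi_{S,m}=\Omega_SB_S^m\quad(m\ge0).$$
Every operator $[z]$ commutes with $A$ and preserves velocities, so it commutes with all $A_S$ and $\Omega_S$. The definition of $\Psi_{S,m}$ is compatible with the projection $V_Q\to V_P$, for $Q\supset P$ of type $S$.

\begin{proposition}\label{psi}
Let $\emptyset\ne S\subset\Sigma$ and put $m_0=|\Phi^+|$.
\begin{enumerate}
\item $\Psi_{S,m}\in\cU$, and $\Psi_{S,m}=1+\sum_{a\ge1}\Psi_{S,m}[a]$, where $\Psi_{S,m}[a]$ lowers $\sum_{i\in S}h_i$ by exactly $a$. The range of $\Psi_{S,m}[a]$ is bounded in terms of $a$ alone, and its entries are polynomials in $m$ of degree at most $a$.
\item $A\Psi_{S,m}=\Psi_{S,m}A_S$, and $\Psi_{S,m}$ commutes with $\cZ$.
\item For $i\in S$, the operator $\Psi_{i,m}^{-1}\Psi_{S,m}$ preserves $h_i$ and $v_i$. It is the part of $\Psi_{S,m}$ which preserves $h_i$.
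\item $\Psi_{S,0}-1$ strictly lowers $\sum_{i\in S}v_i$.
\item For $m\ge m_0$ the operator $\Psi_{S,m}$ has finite range.
\end{enumerate}
\end{proposition}

\begin{proof}
The terms of $\Omega_S$ which lower $\sum_{i\in S}h_i$ by at most $a$ are those of $A^aA_S^{-a}$. Each $\theta_\beta$ in $\Delta_S$ lowers this sum by at least one. This gives (1), and (2) and (4) have been seen already.

For (3), both $\Omega_i^{-1}\Omega_S=\lim A_i^kA_S^{-k}$ and $B_i^{-1}B_S=[\Delta_S/\Delta_i]$ preserve $h_i$ and $v_i$. The second statement follows because $\Psi_{i,m}-1$ strictly lowers $h_i$.

For (5) we may assume that $\Sigma=S$. Say that $\xi\in V_P$ is \emph{pure of velocity} $(u_i)_{i\in S}$ if $h_i=-ku_i+O(1)$ on the support of $A^{-k}\xi$, as $k\to\infty$ through the multiples of $n$. Suppose that $\xi$ is pure and that $\delta_y$ occurs in $\Omega_S^{-1}\xi=\lim A_S^kA^{-k}\xi$. Then $h_i(y)=k(v_i(y)-u_i)+O(1)$ for arbitrarily large $k$, so $v_i(y)=u_i$. Thus
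\begin{equation}\label{pure}
\xi\text{ pure of velocity }(u_i)\quad\Longrightarrow\quad\Omega_S^{-1}\xi\text{ is supported where }v_i=u_i\text{ for all }i\in S.
\end{equation}
For $\xi_0\in V_P^0$ and $\sigma\in W^S$, the vector $\xi_0\tau_\sigma b$ is pure. Indeed, by Eqs.\,(\ref{tau}) and (\ref{conj}), $A^{nk}(\xi_0\tau_\sigma b)$ is a multiple of $\xi_0\theta_{k\sigma\lambda}\tau_\sigma b$ for every $k\in\Z$.

For $\sigma\in W^S$ the element $d_\sigma$ divides $\Delta_S$, and $\Delta_S$ is central in $H_S$. So Eq.\,(\ref{tau}) and induction on $\ell(\sigma)$ give $\Delta_S^{\ell(\sigma)}e_\sigma\in\sum_{\sigma'\in W^S}H_S\tau_{\sigma'}$. Hence, for $m\ge m_0$,
$$\Delta_S^mH\subset\sum_{\sigma\in W^S}H_S\tau_\sigma b.$$
It follows that $B_S^m\delta_x=\sum_{\mathbf u}\xi_{\mathbf u}$, where $\xi_{\mathbf u}$ is pure of velocity $\mathbf u$ and is supported at bounded distance from $x$. Apply $\Omega_S^{-1}$ and take the component whose velocity is $\mathbf v=(v_i(x))_{i\in S}$. On the left we get $B_S^m\delta_x$, since this vector has velocity $\mathbf v$ and $\Omega_S^{-1}-1$ strictly lowers $\sum v_i$. On the right we get $\Omega_S^{-1}\xi_{\mathbf v}$, by (\ref{pure}). Therefore $\Psi_{S,m}\delta_x=\xi_{\mathbf v}$.
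\end{proof}

\subsection{Transfer to the quotient}\label{sec-transfer}
Averaging over the compact space $(\Ga\cap U_P)\backslash U_P$ defines an $H$-linear map
$$\Eis_P:V_P\to M,\qquad\delta_{U_Py}\mapsto\int\delta_{\Ga y'y}\,dy'.$$
Let $x,\Sigma,P$ be as in Lemma \ref{reduction}. For $y$ within distance $L$ of $x$, the map $\Eis_P$ sends $\delta_{U_Py}$ to $\delta_{\Ga y}$, and the two meanings of $h_i(y)$ agree for $i\in\Sigma$. For these $y$ and $i$ we put $v_i(\Ga y)=v_{P^i}(y)$. If $Y$ is one of the finite range operators $A_S$, $[z]$, $\Psi_{S,m}[a]$, $\Psi_{S,m}$, we put $Y\delta_{\Ga x}=\Eis_P(Y\delta_{U_Px})$.

When $h(x)$ is large compared with $L$ and the range of $Y$, this is independent of the lift of $\Ga x$, by the uniqueness in Lemma \ref{reduction}(1). It is also independent of $\Sigma\supset S$, by the compatibility with the projections $V_Q\to V_P$. So any computation which starts at $\delta_x$ and uses a bounded number of these operators may be carried out in $V_P$, once $h(x)$ is large. We use this throughout the next section.

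\begin{lemma}\label{fingen}
If $w$ is generic, then all $N_k$ are finite. In every case $M$ is a finitely generated $\cZ$-module.
\end{lemma}

\begin{proof}
Suppose that $h(x)=h_i(x)$ is large in terms of $k$ and that $A^k(x,x)\ne0$. By Lemma \ref{concave}, $v_i$ is constant along the closed walk and $h_i$ changes by $kv_i(x)$. So $v_i(x)=0$, which is impossible for generic $w$.

For the second claim, put $\mu=\mu_1+\dots+\mu_r$. Take a large constant $L$, let $h(x)$ be large, and let $\Sigma=\{i:h_i(x)\ge h(x)-L\}$. Write $\delta_x=\xi_0e_\sigma$ with $\xi_0\in V_P^0$. On the support of $\xi=\xi_0\theta_\mu e_\sigma$ we have $h_i<h_i(x)$ for $i\in\Sigma$. For the other indices $h_i<h(x)$ there, by the choice of $L$. Since $\delta_x\in\xi H$, induction on $h$ shows that some $X_T$ generates $M$ over $H$, and $H$ is finite over $\cZ$.
\end{proof}

For congruence subgroups of split groups, finite generation over Hecke algebras is also known from the work of C.~Xue \cite{Xue}.

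\section{Rationality of zeta functions}

Let $M_T\subset M$ be the span of $X_T$. Fix an integer $c\ge1$ which bounds all $|v_i|$ and the change of each $h_i$ under one step of $A$. In this section $T$ is \emph{large} if it exceeds a bound depending on the parameters $m,L,k$ chosen before it. We fix $m\ge m_0$ and drop it from the notation when possible.

\subsection{A basis near the boundary}
Fix $L$ and a large $T$. For $x\in X_{T+L}$ put
$$S(x)=\{i:h_i(x)>T\},\qquad\|x\|=\sum_{i\in S(x)}(h_i(x)-T),\qquad f_x=\Psi_{S(x)}\delta_x,$$
where $\Psi_\emptyset=1$. We call $T$ the \emph{base level} of the vectors $f_x$.

\begin{lemma}\label{basis}
\begin{enumerate}
\item If $\delta_y$ occurs in $f_x-\delta_x$, then $\max(h_j(y),T)\le\max(h_j(x),T)$ for all $j$, and $\|y\|<\|x\|$. In particular the $f_x$ form a basis of $M_{T+L}$.
\item Fix $i$, $v$ and $a>T$, and let $x$ run through the points of $X_{T+L}$ with $h_i(x)=a$ and $v_i(x)=v$. Then the $f_x$ and the $\Psi_i\delta_x$ span the same space.
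\item Suppose that $x\in X_{T+L-c}$ and that $f_y$ occurs in $Af_x$. If $h_i(x)>T+c$ or $h_i(y)>T+2c$, then $v_i(y)=v_i(x)$ and $h_i(y)=h_i(x)+v_i(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L'$ bound the change of the heights over the range of the $\Psi_S$, and take $\Sigma=\{j:h_j(x)>T-L'\}$. For $j\notin\Sigma$ we have $h_j(y)\le T$. For $j\in\Sigma$ apply Proposition \ref{psi}(1).

(2) By Proposition \ref{psi}(3), $f_x=\Psi_i\xi_x$, where $\xi_x$ is the part of $f_x$ with $h_i=a$, and $v_i=v$ on the support of $\xi_x$. By (1), the $\xi_x$ are obtained from the $\delta_x$ by a unitriangular matrix.

(3) If $h_i(x)\le T+c$, then $h_i(y)\le T+2c$ by (1). So assume that $a=h_i(x)>T+c$, and let $v=v_i(x)$. By (2), $f_x$ is a combination of vectors $\Psi_i\delta_{x'}$ with $x'\in X_{T+L-c}$ and $(h_i,v_i)(x')=(a,v)$. We have $A\Psi_i\delta_{x'}=\Psi_iA_i\delta_{x'}$, and $A_i\delta_{x'}$ is supported in $X_{T+L}$, where $(h_i,v_i)=(a+v,v)$. Since $a+v>T$, we may apply (2) again.
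\end{proof}

By (1) and (2), the vectors $\Psi_i\delta_x$ with $x\in X_{T+L}$ and $h_i(x)>T$ span a complement to $M_T$ in $M_{T+L}$. Let $p_T$ be the projection onto $M_T$ along this complement, and define the finite matrix
$$\Theta_T=\Theta_{T,m}=p_TA|_{M_T}.$$
Neither $p_T$ nor $\Theta_T$ changes when $L$ is increased. Lemma \ref{basis} also shows that, for $T\le T'\le T+L$, the map $p_{T'}$ is the coordinate projection onto $\{f_x:x\in X_{T'}\}$ in the basis of base level $T$. So $\Theta_T$ can be computed with any base level a bounded amount below $T$.

\begin{lemma}\label{semigroup}
For each $k$ and all large $T$, we have $\tr\Theta_T^k=\tr(p_TA^k|_{M_T})$.
\end{lemma}

\begin{proof}
Use the basis of base level $T-2c$. The right side is a sum over closed walks of length $k$ for the matrix of $A$ which start in $X_T$. The left side is the sum over those which stay in $X_T$. Suppose that the maximum of some $h_i$ along such a walk exceeds $T$. At a point where it is attained, Lemma \ref{basis}(3) applies to the incoming and to the outgoing step. It gives $v_i\ge0$ and $v_i\le0$. So $v_i=0$, and the maximum is attained at the next point too. Hence $h_i$ is constant along the walk, which cannot then start in $X_T$.
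\end{proof}

\subsection{Extrapolation}

\begin{proposition}\label{extrapolate}
For each $k$ there are an integer $d(k)$ and, for all large $T$, polynomials $\phi_{k,T}$ of degree at most $d(k)$ with $\phi_{k,T}(0)=N_k(T)$ and the following property. For each $m\ge m_0$ we have $\phi_{k,T}(m)=\tr\Theta_{T,m}^k$ once $T$ is large in terms of $k$ and $m$.
\end{proposition}

\begin{proof}
Take $L=kc$ and base level $T$. Let $\Psi$ be the automorphism $\delta_x\mapsto f_x$ of $M_{T+L}$, and let $\pi_T$ be the projection onto $M_T$ in the basis $\{\delta_x\}$. Then $p_T=\pi_T\Psi^{-1}=\pi_T\sum_j(1-\Psi)^j$. By Lemma \ref{semigroup},
\begin{equation}\label{chains}
\tr\Theta_{T,m}^k=\sum_{j\ge0}\ \sum_{x\in X_T}\ \sum_{y_0,\dots,y_{j-1}}A^k(x,y_0)\prod_{l=0}^{j-1}(1-\Psi)(y_l,y_{l+1}),\qquad\text{where }y_j=x.
\end{equation}
The terms with $j=0$ add up to $N_k(T)$.

Consider a nonzero term with $j\ge1$. We have $\|y_0\|\le rL$, so $j\le rL$ by Lemma \ref{basis}(1). Each $S(y_l)$ with $l<j$ is a non-empty subset of $\Sigma=\{i:h_i(x)>T-L\}$, and the whole chain can be computed in $V_P$ with $P$ of type $\Sigma$. For $i\in\Sigma$, Proposition \ref{psi}(1) gives
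$$h_i(x)+L\ge h_i(y_0)\ge h_i(y_1)\ge\dots\ge h_i(y_j)=h_i(x).$$
So Eq.\,(\ref{chains}) is unchanged when each $\Psi_{S,m}$ is replaced by $1+\sum_{1\le a\le rL}\Psi_{S,m}[a]$.

These truncated operators make sense for all $m\ge0$. Their range is bounded independently of $m$, and they satisfy Lemma \ref{basis}(1). With them, the right side of Eq.\,(\ref{chains}) is defined for $T$ large in terms of $k$ alone, and it is a polynomial $\phi_{k,T}(m)$ of degree at most $(rL)^2$.

Now put $m=0$. The operator $A^k$ does not raise $\sum_{i\in\Sigma}v_i$, and each of the other $j$ steps strictly lowers it, by Proposition \ref{psi}(1) and (4). As the chain is closed, only $j=0$ contributes.
\end{proof}

\subsection{Resonances}\label{sec-res}
We now show that the nonzero eigenvalues of $\Theta_{T,m}$ lie in a finite set which depends on neither $T$ nor $m$. Define the space of \emph{outgoing} vectors
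$$O_{T,L}=\mathrm{span}\{\Psi_i\delta_x:\ x\in X_{T+L},\ h_i(x)>T,\ v_i(x)>0\}.$$
Let $\cN_T\subset M_T$ be the generalized kernel of $\Theta_T$.

\begin{lemma}\label{outgoing}
For each $L$ and all large $T$, the following hold.
\begin{enumerate}
\item $(A-\Theta_T)M_T\subset O_{T,c}$.
\item $O_{T,L}$ is stable under $\Theta_{T+L}$ and is contained in $\cN_{T+L}$.
\item $\cN_{T+1}\cap M_T=\cN_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the base level $T-2c$. By Lemma \ref{basis}(2), $O_{T,L}$ is spanned by the $f_x$ with $x\in X_{T+L}$ such that $h_i(x)>T$ and $v_i(x)>0$ for some $i$.

If $x\in X_T$, $f_y$ occurs in $Af_x$, and $h_i(y)>T$, then $v_i(y)=h_i(y)-h_i(x)>0$ by Lemma \ref{basis}(3). This proves (1). Starting from a point with $h_i>T$ and $v_i>0$, every step keeps $v_i$ and raises $h_i$. This proves (2).

Applying $p_{T+1}$ to (1) gives $\Theta_{T+1}\xi\equiv\Theta_T\xi$ modulo $O_{T,1}$ for $\xi\in M_T$. By (2), the same holds for the powers of these operators, and $\Theta_{T+1}$ is nilpotent on $O_{T,1}$. Since $M_T\cap O_{T,1}=0$, we obtain (3).
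\end{proof}

Let $\cN=\cN^{(m)}$ be the increasing union of the $\cN_T$ over large $T$, and put $Q_m=M/\cN$. By the lemma, $\cN\cap M_T=\cN_T$, and $\cN$ contains $O_{T,L}$ whenever $T$ is large in terms of $L$. Moreover $A\xi\equiv\Theta_T\xi$ modulo $\cN$ for $\xi\in M_T$. Hence $\xi\in\cN$ if and only if $A\xi\in\cN$. So $A$ acts invertibly on $Q_m$, and $Q_m$ is the increasing union of the finite-dimensional subspaces $M_T/\cN_T$, on which $A$ acts as $\Theta_T$.

For $\xi\in\cN_T$ and large $k$ we have $A^k\xi=\sum_{j<k}A^{k-1-j}(A-\Theta_T)\Theta_T^j\xi$. Therefore
\begin{equation}\label{generate}
\cN=\sum_{T\ge T_1}\sum_{j\in\Z}A^jO_{T,c}\qquad\text{for any large }T_1.
\end{equation}
An element $z\in\cZ$ commutes with $\Psi_i$, preserves velocities and has finite range. So it maps $O_{T,c}$ into $O_{T-L,c+2L}$ for some $L$ depending only on $z$. By Eq.\,(\ref{generate}), $\cN$ is a $\cZ$-submodule.

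\begin{proposition}\label{finite}
There is a finite set $\cE\subset\C^\times$ which contains the eigenvalues of $A$ on $Q_m$ for all $m\ge m_0$. In particular it contains the nonzero eigenvalues of $\Theta_{T,m}$ for large $T$. Each element of $\cE$ is an eigenvalue of $e_w$ on an automorphic form.
\end{proposition}

\begin{proof}
By Lemma \ref{fingen}, $Q_m$ is finitely generated over $\cZ$. The operator $A$ is $\cZ$-linear and locally finite on it. So $Q_m$ is a direct sum of finitely many generalized eigenspaces, each a finitely generated $\cZ$-module. By Nakayama's lemma, $\alpha$ is an eigenvalue on $Q_m$ if and only if it is an eigenvalue on $Q_m/\fm Q_m$ for some maximal ideal $\fm\subset\cZ$. In that case a nonzero linear form on $Q_m/(\fm,A-\alpha)Q_m$ is an automorphic form with eigenvalue $\alpha$.

Let $\cE$ be the set of eigenvalues on $Q_{m_1}$, where $m_1=m_0+|W_0|$. It suffices to prove that
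$$\cN^{(m_1)}\subset\cN^{(m)}+\fm M$$
for all $m\ge m_0$ and all $\fm$, since then $Q_m/\fm Q_m$ is a quotient of $Q_{m_1}/\fm Q_{m_1}$.

The operator $B_i$ is a root of $\prod_{\sigma\in W_0}(Y-\sigma\Delta_i)\in\cZ[Y]$, which is monic of degree $|W_0|$. In the quotient of $\C[Y]$ by a polynomial of this degree, $Y^{|W_0|}$ is divisible by every power of $Y$. Hence $B_i^{m_1}\in B_i^m\,\C[B_i]+B_i^{m_0}\,\fm[B_i]$. This gives polynomials $g\in\C[Y]$ and $g'\in\fm[Y]$, independent of $x$, with
$$\Psi_{i,m_1}\delta_x=\Psi_{i,m}\,g(B_i)\delta_x+\Psi_{i,m_0}\,g'(B_i)\delta_x.$$
Suppose that the left side is one of the spanning vectors of $O_{T,c}$, with $T$ large. The last term lies in $\fm M$. Since $g(B_i)$ has finite range and preserves $v_i$, the middle term is outgoing for the parameter $m$, so it lies in $\cN^{(m)}$. Now apply Eq.\,(\ref{generate}).
\end{proof}

\subsection{Dependence on the truncation}

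\begin{lemma}\label{quasi}
For each $k$, the function $N_k(T)$ agrees with a quasi-polynomial for large $T$.
\end{lemma}

\begin{proof}
For $\mathbf T\in\Z^r$, let $N(\mathbf T)$ be the sum of $A^k(x,x)$ over the $x$ with $h_j(x)\le T_j$ for all $j$. We only consider large $\mathbf T$ at bounded distance from the diagonal. Let $y_i$ be the operator which increases $T_i$ by one. Then $(1-y_i^{-1})N(\mathbf T)$ is the sum over the slice $\{h_i=T_i,\ h_j\le T_j\text{ for }j\ne i\}$.

The cocharacter $\mu_i$ is central in the Levi factor of $P_i$. So $[\theta_{-\mu_i}]$ is a constant times a permutation of the basis of $V_P$, whenever $i\in\Sigma$. It commutes with $A$ and raises $h_j$ by $\pair{\chi_j}{\mu_i}$ for $j\in\Sigma$. Put $\mathbf d_i=(\pair{\chi_j}{\mu_i})_j$. By \S\ref{sec-transfer}, the operators $[\theta_{\mp\mu_i}]$ induce inverse bijections between the slices for $\mathbf T$ and $\mathbf T+\mathbf d_i$. Here we take $\Sigma$ to contain all $j$ with $h_j(x)$ near $T_j$; the other inequalities hold automatically. These bijections preserve $A^k(x,x)$, and so
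$$(y^{\mathbf d_i}-1)(y_i-1)N=0\qquad(1\le i\le r).$$

The matrix $(\pair{\chi_j}{\mu_i})$ is an inverse Cartan matrix up to positive diagonal factors, so its principal minors are nonzero. Hence the common zeros in $(\C^\times)^r$ of these $r$ Laurent polynomials are finitely many points of finite order. By the Nullstellensatz, the ideal they generate contains $((y_1\cdots y_r)^p-1)^d$ for some $p,d\ge1$. So $N_k(T)$ is eventually a polynomial on each residue class modulo $p$.
\end{proof}

\subsection{Proof of Theorem A}
Let $\cE$ be as in Proposition \ref{finite}. Take any $k_0\ge|\cE|$, and let $d\ge d(k)$ for all $k\le k_0$. The $(d+1)$-st finite difference of a polynomial $\phi$ of degree at most $d$ vanishes. So there are \emph{integers} $c_m$, independent of $\phi$, with $\phi(0)=\sum_{m=m_0}^{m_0+d}c_m\phi(m)$. By Propositions \ref{extrapolate} and \ref{finite}, for all large $T$ and all $k\le k_0$,
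$$N_k(T)=\sum_{m=m_0}^{m_0+d}c_m\tr\Theta_{T,m}^k=\sum_{\alpha\in\cE}n_\alpha(T)\alpha^k,$$
where the $n_\alpha(T)$ are integers independent of $k$.

The equations with $1\le k\le|\cE|$ form an invertible Vandermonde system. They express $n_\alpha(T)$ as a fixed linear combination of $N_1(T),\dots,N_{|\cE|}(T)$. Thus $n_\alpha(T)$ does not depend on $k_0$, and by Lemma \ref{quasi} it is eventually a quasi-polynomial. A quasi-polynomial which takes integer values at all large integers does so at every integer. This proves (2).

If all $N_k$ are finite, then each $N_k(T)$ is eventually equal to $N_k$, because its terms are non-negative integers. So the $n_\alpha(T)$ are eventually constant. Together with Lemma \ref{fingen}, this proves (1). \qed

\subsection{Facets of lower dimension}
Let $J$ be a set of simple affine reflections which generates a finite group $W(J)$, and suppose that $wJw^{-1}=J$. Let $e_J$ be the idempotent proportional to $\sum_{z\in W(J)}e_z$. The operator $e_Je_w$ moves pointed facets of type $J$ along geodesics. The edge operator of \cite{KL,HK1} is an example.

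\begin{theorem}\label{facets}
For a suitable choice of $o$, Theorem A also holds for the counts $N_k(T)=\tr(\pi_Te_JA^k|_{M_T})$ of closed geodesics of pointed facets of type $J$.
\end{theorem}

\begin{proof}
The element $w$ preserves the affine subspace fixed by $W(J)$. So $\nu$ is parallel to this subspace, and we can choose $o$ in it. The walls of $J$ are then not crossed by $w$ or $w^{-1}$, which implies that $e_w$ commutes with $e_J$. If $x,y$ are $s$-adjacent with $s\in J$, then $l_{P,x}-l_{P,y}$ vanishes on the wall of $s$. So $e_J$ preserves all heights and velocities. It therefore commutes with $A_S$, $\Psi_{S,m}$, $p_T$ and $\Theta_T$. Insert $e_J$ into the traces in Lemma \ref{semigroup}, Proposition \ref{extrapolate} and Lemma \ref{quasi}. This adds to each closed walk one step which changes no height or velocity, so the proofs are unaffected. Finally, $\tr(e_J\Theta_T^k)$ is the trace of $\Theta_T^k$ on the image of $e_J$, so the multiplicities are again integers.
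\end{proof}

\section{Chevalley groups over polynomial rings}

Let $\Ga=\bG(\Fq[t])$ and $\lambda$ be as in Theorem B. Replacing $\gamma$ by $\gamma^{-1}$ shows that $w$ and $w^{-1}$ have the same counts. So we may take $w=t_{-\lambda}$, which is generic, and then $A$ is the action of $q^{\pair{\rho}{\lambda}}\theta_\lambda$. We take $o$ in the interior of $\scrC$. Below, $\varpi$ runs through the forms $-\chi_i\circ\sigma$ with $\sigma\in W^i$. Up to scaling, these are all the Weyl conjugates of the fundamental weights.

\subsection{Explicit wave operators}
Choose a regular dominant $\lambda'\in\Lambda$ such that, for each $i$, the numbers $\pair{\chi_i}{\sigma\lambda'}$ with $\sigma\in W^i$ are distinct. The element $w'=t_{-\lambda'}$ satisfies Eq.\,(\ref{base}) with the same $o$, so it has the same heights as $w$. Let $v_i'$ be its velocities. In this section $\Omega_S$ and $\Psi_{S,m}$ denote the operators attached to $w'$.

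Let $P$ be of type $i$, let $\xi\in V_P^0$ and $\sigma\in W^i$, and let $m\ge m_0$. By Eq.\,(\ref{tau}), the vector $\xi\Delta_i^md_\sigma^{-1}\tau_\sigma$ is pure for $w'$, with the velocity of $V_P^0e_\sigma$. Its component in $V_P^0e_\sigma$ is $B_i^m(\xi e_\sigma)$. So (\ref{pure}) gives
\begin{equation}\label{explicit}
\Psi_{i,m}(\xi e_\sigma)=\xi\,\Delta_i^md_\sigma^{-1}\tau_\sigma,\qquad\text{whence}\qquad
\big(\Psi_{i,m}(\xi e_\sigma)\big)\theta_\mu=\Psi_{i,m}(\xi\theta_{\sigma\mu}e_\sigma).
\end{equation}

Section 4 applies to $A$ with these operators. Indeed, $v_i'$ determines $v_i$, so Proposition \ref{psi}(3) holds for $v_i$. By Eq.\,(\ref{fold}), $A$ does not raise $v_i'$. By Eq.\,(\ref{explicit}), $A\Psi_i=\Psi_iA_i$, where $A_i$ now denotes the part of $A$ which preserves $v_i'$; this part changes $h_i$ by $v_i$. The only other change is in the last paragraph of the proof of Proposition \ref{extrapolate}, where one uses $\sum v_i'$ in place of $\sum v_i$.

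\subsection{The module of resonances}
The Birkhoff decomposition identifies $X$ with $W_0\backslash W$; see \cite{Sou}. Put $\delta=\delta_{\Ga I}$. Then $\delta e_s=q\delta$ for the simple reflections $s\in W_0$. If $z$ is shortest in $W_0z$, then $\delta e_z$ is a nonzero multiple of $\delta_{\Ga zI}$ plus terms lower in the Bruhat order. So $M$ is induced from this character of the finite Hecke algebra, and $M=\delta R$ is free of rank one over $R$.

We have $\tau_s=e_s(1-\theta_{-\beta})-(q-1)$ by the Bernstein relation, so $\delta\tau_s=\delta(1-q\theta_{-\beta})$. By Eq.\,(\ref{tau}) it follows that $\delta\tau_\sigma$ equals $\delta\prod_{\beta>0,\,\sigma\beta<0}(q-\theta_\beta)$ up to a unit of $R$. Let $\sigma\in W^i$ and $\varpi=-\chi_i\circ\sigma$. A positive $\beta$ has $\sigma\beta<0$ exactly when $\pair{\varpi}{\beta}>0$. Moving $\Delta_i^md_\sigma^{-1}$ to the right of $\tau_\sigma$, we get
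$$M\,\Delta_i^md_\sigma^{-1}\tau_\sigma=\delta g_\varpi R,\qquad g_\varpi=\prod_{\pair{\varpi}{\beta}>0}g_\beta,\qquad
g_\beta=\begin{cases}(q-\theta_\beta)(1-\theta_\beta)^{m-1},&\beta>0,\\(1-\theta_\beta)^m,&\beta<0.\end{cases}$$
The velocity $v_i$ on $V_P^0e_\sigma$ is $\pair{\varpi}{\lambda}$.

\begin{proposition}\label{module}
We have $Q_m\cong R/(g_\varpi:\pair{\varpi}{\lambda}>0)$.
\end{proposition}

\begin{proof}
By Eq.\,(\ref{explicit}), every outgoing vector lies in the sum of the $\delta g_\varpi R$ with $\pair{\varpi}{\lambda}>0$. By Eq.\,(\ref{generate}), so does $\cN$.

Conversely, the second formula of Eq.\,(\ref{explicit}) shows that $\cN$ is stable under $R$, by the argument used for $\cZ$ in \S\ref{sec-res}. Let $\mu$ be a large multiple of $\mu_1+\dots+\mu_r$. All heights of $x=t_\mu\sigma I$ agree up to a bounded amount, and they are attained at the standard parabolic subgroups. So $\Psi_i\delta_x$ is outgoing if $\pair{\varpi}{\lambda}>0$. For the standard Borel subgroup $B$ we have $U_B=(\Ga\cap U_B)(I\cap U_B)$, and hence $\Eis_B\delta_{U_BI}=\delta$. Thus $\delta_{\Ga t_\mu I}$ is a nonzero multiple of $\delta\theta_{-\mu}$, and $\Psi_i\delta_x$ generates $\delta g_\varpi R$ over $R$.
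\end{proof}

\subsection{Proof of Theorem B}
Let $\mathcal D$ be the set of bases $D\subset\Phi$ of $\scrA$ whose open cone contains $\lambda$. In the polynomial ring $\C[y]$ with variables $y_\beta$ $(\beta\in\Phi)$, let $\mathfrak j$ be the ideal generated by the monomials $\prod_{\pair{\varpi}{\beta}>0}y_\beta$ with $\pair{\varpi}{\lambda}>0$. Then $Q_m=\C[y]/\mathfrak j\otimes_{\C[y]}R$, where $y_\beta\mapsto g_\beta$.

By Farkas' lemma, $\lambda$ is outside the cone spanned by a set $D\subset\Phi$ if and only if some linear form is positive on $\lambda$ and non-positive on $D$. The forms which are non-positive on $D$ make up a union of closed faces of Weyl chambers, so such a form can be found among the $\varpi$. Since $\lambda$ lies on no hyperplane spanned by coroots, we conclude that
$$\mathfrak j=\bigcap_{D\in\mathcal D}\mathfrak p_D,\qquad\mathfrak p_D=(y_\beta:\beta\in D).$$

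The members of $\mathcal D$ are the supports of the vertices of the simple polyhedron $\{(c_\beta)\in\R_{\ge0}^\Phi:\sum c_\beta\beta=\lambda\}$. So $\mathfrak j$ is the Stanley--Reisner ideal of its dual simplicial complex. Ordering the vertices by a generic linear function with positive coefficients gives a shelling of this complex. Hence $\C[y]/\mathfrak j$ has a filtration whose quotients are the $\C[y]/\mathfrak p_D$, each occurring once \cite{Dre}. For $D\in\mathcal D$, the $g_\beta$ with $\beta\in D$ form a regular sequence in $R$. So the filtration survives the base change, and $Q_m$ has a filtration with the finite-dimensional quotients $R/(g_\beta:\beta\in D)$.

The ring $R$ is free of rank $[\Lambda:\Z D]$ over $\C[\Z D]$. If $\lambda\notin\Z D$, then $\theta_\lambda$ permutes the cosets of $\Z D$ without fixed points, and its trace on $R/(g_\beta:\beta\in D)$ is zero. If $\lambda=\sum_{\beta\in D}c_\beta\beta$ with integers $c_\beta$, then we sum over the roots of the $g_\beta$ and find the trace
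$$[\Lambda:\Z D]\prod_{\beta\in D,\ \beta>0}(q^{c_\beta}+m-1)\prod_{\beta\in D,\ \beta<0}m.$$
Since $Q_m$ is finite-dimensional, $\tr\Theta_{T,m}$ equals the trace of $A$ on $Q_m$ for large $T$. This is $q^{\pair{\rho}{\lambda}}$ times the sum of the above expressions, which is a polynomial in $m$. By Proposition \ref{extrapolate}, $N_1$ is its value at $m=0$. At $m=0$ only the bases $D\subset\Phi^+$ contribute, and Theorem B follows. \qed

\subsection{Examples}
For $\mathrm{SL}_n$, the bases $D\subset\Phi^+$ are the spanning trees on $\{1,\dots,n\}$, with each edge directed from its smaller to its larger endpoint. All indices $[\Lambda:\Z D]$ equal one, and $(c_\beta)$ is the flow on the tree with net outflow $\lambda_j$ at the vertex $j$. This gives the following table.

\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|}
\hline
$\Ga$ & $\lambda$ & $Z_{t_\lambda}(\Ga,u)$\\ \hline\hline
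$\mathrm{SL}_2(\Fq[t])$ & $(1,-1)$ & $\dfrac{1-qu}{1-q^2u}$\\ \hline
$\mathrm{SL}_3(\Fq[t])$ & $(2,-1,-1)$ & $\dfrac{(1-q^4u)^3}{(1-q^6u)(1-q^3u)^2}$\\ \hline
$\mathrm{SL}_4(\Fq[t])$ & $(3,-1,-1,-1)$ & $\dfrac{(1-q^9u)^4(1-q^8u)^3(1-q^6u)^6}{(1-q^{12}u)(1-q^7u)^{12}}$\\ \hline
\end{tabular}
\end{center}

For $\mathrm{PGL}_3$ every index equals $3$, and $\lambda=(2,-1,-1)$ gives $N_k=3q^{6k}-9q^{4k}+6q^{3k}$. This agrees with the number of closed galleries of length $6k$ found by Hong and Kwon \cite{HK2}.

\begin{thebibliography}{DKM}

\bibitem[APW]{APW} C.~Arends, C.~Peterson and T.~Weich, \emph{Resonances on geometrically finite graphs}, arXiv:2603.26443.

\bibitem[Art]{Art} J.~Arthur, \emph{The trace formula in invariant form}, Ann. of Math. 114 (1981), 1--74.

\bibitem[DK]{DK} A.~Deitmar and M.-H.~Kang, \emph{Tree-lattice zeta functions and class numbers}, Michigan Math. J. 67 (2018), 617--645.

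\bibitem[DKM]{DKM} A.~Deitmar, M.-H.~Kang and R.~McCallum, \emph{Building lattices and zeta functions}, arXiv:1412.3327.

\bibitem[Dre]{Dre} A.~Dress, \emph{A new algebraic criterion for shellability}, Beitr\"age Algebra Geom. 34 (1993), 45--55.

\bibitem[HKP]{HKP} T.~Haines, R.~Kottwitz and A.~Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. 25 (2010), 113--145.

\bibitem[Har]{Har} G.~Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969), 33--54.

\bibitem[Ha]{Ha} K.~Hashimoto, \emph{Zeta functions of finite graphs and representations of $p$-adic groups}, Adv. Stud. Pure Math. 15 (1989), 211--280.

\bibitem[HK1]{HK1} S.~Hong and S.~Kwon, \emph{Edge zeta function and closed cycles in the standard non-uniform complex from $\mathrm{PGL}_3$}, arXiv:2411.15489.

\bibitem[HK2]{HK2} S.~Hong and S.~Kwon, \emph{Chamber zeta function and closed galleries in the standard non-uniform complex from $\mathrm{PGL}_3$}, arXiv:2512.23276.

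\bibitem[Iha]{Iha} Y.~Ihara, \emph{On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan 18 (1966), 219--235.

\bibitem[KL]{KL} M.-H.~Kang and W.-C.~W.~Li, \emph{Zeta functions of complexes arising from $\mathrm{PGL}(3)$}, Adv. Math. 256 (2014), 46--103.

\bibitem[KM]{KM} M.-H.~Kang and R.~McCallum, \emph{Twisted Poincar\'e series and zeta functions on finite quotients of buildings}, arXiv:1606.07317.

\bibitem[KY1]{KY1} M.-H.~Kang and J.-K.~Yu, \emph{Hecke algebra-valued Poincar\'e series and geometric factorization of affine Weyl groups}, arXiv:1903.00703.

\bibitem[KY2]{KY2} M.-H.~Kang and J.-K.~Yu, \emph{Zeta functions of $\mathrm{PGL}_n$ over non-Archimedean local fields}, arXiv:2607.21262.

\bibitem[Laf]{Laf} L.~Lafforgue, \emph{Chtoucas de Drinfeld et conjecture de Ramanujan--Petersson}, Ast\'erisque 243 (1997).

\bibitem[LP]{LP} P.~Lax and R.~Phillips, \emph{Scattering theory for automorphic functions}, Ann. of Math. Stud. 87, Princeton, 1976.

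\bibitem[Lus]{Lus} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[Mar]{Mar} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Nag]{Nag} H.~Nagoshi, \emph{Selberg zeta functions over function fields}, J. Number Theory 90 (2001), 207--238.

\bibitem[Sch]{Sch} O.~Scheja, \emph{On zeta functions of arithmetically defined graphs}, Finite Fields Appl. 5 (1999), 314--343.

\bibitem[Sou]{Sou} C.~Soul\'e, \emph{Chevalley groups over polynomial rings}, in Homological group theory, London Math. Soc. Lecture Note Ser. 36 (1979), 359--367.

\bibitem[Spr]{Spr} T.~A.~Springer, \emph{Reduction theory over global fields}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 207--216.

\bibitem[Ven]{Ven} T.~N.~Venkataramana, \emph{On superrigidity and arithmeticity of lattices in semisimple groups over local fields of arbitrary characteristic}, Invent. Math. 92 (1988), 255--306.

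\bibitem[Xue]{Xue} C.~Xue, \emph{Finiteness properties of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Yu]{Yu} H.~Yu, \emph{Comptage des syst\`emes locaux $\ell$-adiques sur une courbe}, Ann. of Math. 197 (2023), 423--531.

\end{thebibliography}

\end{document}
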